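\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Spherical homology classes and closed geodesics on connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the lower bounds of Rademacher and
Taimanov for the number $N(t)$ of geometrically distinct closed geodesics of
length $\le t$ on a connected sum, for all Riemannian and Finsler metrics.
The main step shows that $N(t)$ grows at least like $t/\log t$ if the first
Betti number is positive and some sphere of dimension at least two is not
null-homologous. Its only variational tool is Birkhoff's shortening of polygons.
We also recover the estimate for $3$-manifolds with infinite fundamental group.
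\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact manifold with a Riemannian or a possibly non-reversible
Finsler metric. We write $N(t)\le\infty$ for the number of geometrically
distinct \emph{non-contractible} closed geodesics of length $\le t$.
Throughout, manifolds are smooth, connected and without boundary.
Minimizing length in free homotopy classes gives a lower bound for $N(t)$ only
if one can exclude that the minimizers are iterates of a few closed geodesics.
For $\pi_1(M)\cong\Z$ this cannot be excluded. The estimate
\begin{equation}\label{eq:prime}
\liminf_{t\to\infty}N(t)\log(t)/t>0
\end{equation}
nevertheless holds in this case if $\dim M\ge2$, by a theorem of Bangert and
Hingston~\cite[Thm.]{BH}. Infinite solvable groups were treated by
Taimanov~\cite[Thm.~3]{Ta}. Further growth estimates are due to
Gromov~\cite{Gr}, Ballmann~\cite{Ball}, and Fernandes and Pering~\cite{FP}.

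In Sections~\ref{sec:words}--\ref{sec:simply} we give a new proof of the
following result of Rademacher and Taimanov~\cite[Thm.~1]{RT}.

\begin{theorem}\label{thm:sum}
Let $M=M_1\#M_2$ be a connected sum of compact manifolds of dimension $n\ge3$,
where $\pi_1(M_1)\ne0$ and $M_2$ is not homeomorphic to $S^n$.
For every Riemannian or Finsler metric on $M$ we have:
\begin{itemize}
\item[(a)] The estimate \eqref{eq:prime} holds whenever $\pi_1(M_2)\ne0$ or
$b_1(M_1)\ge1$.
\item[(b)] The estimate $\liminf_{t\to\infty}\log(N(t))/t>0$ holds whenever
$\pi_1(M_2)$ has more than two elements.
\end{itemize}
So in either case $M$ carries infinitely many geometrically distinct
non-contractible closed geodesics.
\end{theorem}

Part (b) is a count of words in a free product. We use the same words as
\cite{RT} and distinguish them in Section~\ref{sec:words} by a direct argument.
The difficulty lies in two cases of Part (a). If both groups are $\Z_2$, the
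proof in \cite{RT} applies the Bangert--Hingston theorem to a double covering.
If $M_2$ is simply-connected, it determines a higher homotopy group of $M$ as a
$\Z[\pi_1(M)]$-module, passes to the free loop space through an exact homotopy
sequence and a computation in the group ring, and then refers to the arguments
of \cite{BH}. We deduce both cases from one statement, proved in
Section~\ref{sec:spherical}:

\begin{theorem}\label{thm:sphere}
Let $M$ be a compact manifold with $b_1(M)\ge1$. Suppose that there is a map
$f:S^k\to M$, $k\ge2$, with $f_*[S^k]\ne0$ in $H_k(M;\Z)$.
Then \eqref{eq:prime} holds for every Riemannian or Finsler metric on $M$.
\end{theorem}

The plan of deforming spheres of loops which wind many times around $M$, and of
counting by prime numbers, goes back to Bangert and Hingston. Following them,
Contreras and Mazzucchelli~\cite[Sec.~2]{CM} attach iterates of a minimal closed
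geodesic to a fixed sphere of loops. They use that this costs a bounded amount of
action and that, by the lemmas of \cite{BH}, the family cannot be pushed into a
tube around the geodesic. Our families are of the same kind. Spherical homology
classes appear in the work of Shelukhin and Zhang~\cite{SZ}. They use iteration
theory to find infinitely many closed geodesics when $\pi_1(M)$ has infinitely
many conjugacy classes and $f$ as above defines a $\pi_1(M)$-invariant element
of $\pi_k(M)$.

The simplification here comes from looking only at the homology class which a
family of loops sweeps out \emph{in $M$ itself}. This class does not change when
an iterate is attached, and it keeps the family from being pushed close to
finitely many curves. A comparison of lengths then finishes the proof. We need
no homotopy groups of loop spaces, no action of $\pi_1(M)$, no Morse indices or
local homology, and no result of \cite{BH} or \cite{RT}. As in \cite{RT}, the
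Poincar\'e conjecture serves to turn the assumption on $M_2$ into a homological
one.

In Section~\ref{sec:three} we also recover the application
\cite[Thm.~2]{RT}. The input from $3$-manifold topology is the same as there,
but \cite{BH} and \cite{Ta} are no longer needed.

\begin{theorem}\label{thm:three}
The estimate \eqref{eq:prime} holds for every Riemannian or Finsler metric on a
compact $3$-manifold with infinite fundamental group.
\end{theorem}

\section{Periodic words in free products of groups}
\label{sec:words}

The non-trivial elements of two groups $G_1,G_2$ are called \emph{letters}.
Each element of $G_1*G_2$ is given by a unique \emph{reduced word}, i.e.\ a word
whose letters come alternately from the two groups. Suppose that we are given a
letter $a\in G_1$ and distinct letters $b_1,b_2\in G_2$. For $r\ge1$ let $W_r$
be the set of the $2^r$ reduced words
\[
ab_{m_1}ab_{m_2}\cdots ab_{m_r},\qquad m_1,\dots,m_r\in\{1,2\}.
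\]

\begin{lemma}\label{lem:words}
For each $u\in W_r$ there are at most $r$ words $v\in W_r$ such that a positive
power of $v$ is conjugate to a positive power of $u$.
\end{lemma}

\begin{proof}
Let $u^ih=hv^j$, where $i,j\ge1$ and $h$ has $s$ letters. Multiplying $i$ and $j$
by a common factor, we can make them as large as we like without changing $h$.
Multiplication of a reduced word by a letter adds, alters or deletes one letter
at the corresponding end. Hence the reduced word of $hv^j$ consists of at most
$2s$ letters followed by the last $2rj-s$ letters of $v^j$. It therefore contains
$v$ as a subword within its first $2s+4r$ letters. Being also the reduced word of
$u^ih$, it begins with the first $2ri-s$ letters of $u^i$. Thus $v$ is a subword
of the periodic word $uuu\cdots$. Since $v$ starts with $a$, there are at most
$r$ possibilities.
\end{proof}

\section{Closed geodesics on manifolds with a spherical homology class}
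\label{sec:spherical}

Let $S^1=\R/\Z$. The iterates of a loop $c:S^1\to M$ are $c^m(\tau)=c(m\tau)$,
$m\ge1$. We identify closed geodesics which differ by a shift of the parameter.
Every closed geodesic is an iterate of a unique \emph{prime} one. Two closed
geodesics are \emph{geometrically distinct} unless their prime closed geodesics
agree, where orientation is ignored for a reversible metric. Recall that a
non-contractible loop is freely homotopic to a closed geodesic of at most the
same length.

The next lemma is a form of Birkhoff's curve shortening~\cite{Bi}. We include
the proof, which is the same for Riemannian and Finsler metrics.

\begin{lemma}\label{lem:short}
Let $\Gamma:S^{k-1}\times S^1\to M$ be a Lipschitz map whose loops
$\Gamma(x,\cdot)$ have length $\le T$ and belong to a non-trivial free homotopy
class $\alpha$. Suppose that all closed geodesics in $\alpha$ of length $\le T$
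have the same length $\lambda$ and lie in an open set $V\subset M$.
Then $\Gamma$ is homotopic to a map into $V$.
\end{lemma}

\begin{proof}
Let $d$ be the possibly non-symmetric distance. Choose $\rho>0$ such that for
$d(y,z)\le\rho$ the shortest geodesic from $y$ to $z$ is unique and depends
continuously on $(y,z)$, cf.~\cite[Ch.~6]{BCS}. A tuple
$y=(y_i)_{i\in\Z/\nu\Z}\in M^\nu$ with $d_i:=d(y_i,y_{i+1})\le\rho$ defines a
closed geodesic polygon, whose $i$-th side we parametrize on
$[i/\nu,(i+1)/\nu]$. Let $P\subset M^\nu$ be the compact set of those polygons
which belong to $\alpha$ and have length $\le T$. As $\nu\to\infty$, the inscribed
polygons $(\Gamma(x,i/\nu))_i$ converge uniformly to $\Gamma$. So we may fix a
large $\nu$ and assume, after a homotopy, that $\Gamma$ is given by a map
$S^{k-1}\to P$.

For $0\le s\le1/2$ let $D_s$ move each vertex forward by the fraction $s$ of its
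outgoing side. The new sides have length at most $(1-s)d_i+sd_{i+1}$. Hence
$D_s:P\to P$ is a homotopy from the identity to the midpoint map $D:=D_{1/2}$.
The function $E(y)=\sum_i d_i^2$ satisfies
\[
E(Dy)\le\sum_i\Big(\frac{d_i+d_{i+1}}2\Big)^2\le E(y).
\]
If $E(Dy)=E(y)$, then all $d_i$ are equal and the arcs of $y$ between consecutive
midpoints are shortest curves, so $y$ has no corners. Thus
\begin{equation}\label{eq:equal}
E(Dy)=E(y)\ \Longrightarrow\ y\text{ is a closed geodesic and }
E(y)=\lambda^2/\nu .
\end{equation}

The compact sets $D^j(P)$ decrease, so their intersection $K$ is compact and
non-empty, and $D(K)=K$. If $E|_K$ attains its minimum at $y$, then
$E(Dy)=E(y)$. If it attains its maximum at $Dz$ with $z\in K$, then
$E(Dz)=E(z)$. By \eqref{eq:equal} both extreme values equal $\lambda^2/\nu$.
Hence $E$ is constant on $K$, and by \eqref{eq:equal} again $K$ consists of
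closed geodesics. The polygons lying in $V$ therefore form an open neighborhood
of $K$ in $P$. It contains $D^j(P)$ for large $j$, and $D^j\circ\Gamma$ is the
required map.
\end{proof}

We can now give the {\bf Proof of Theorem~\ref{thm:sphere}}.

\begin{proof}
We may assume that $N(t)$ is finite for all $t$. Choose an epimorphism
$w:\pi_1(M)\to\Z$ and call its value on a loop the \emph{winding number}.
Closed geodesics of winding number $1$ exist and are prime, so only finitely many
of them lie below any given length. Let $c_1,\dots,c_s$ be the shortest ones and
$\ell$ their length. Choose $\varepsilon>0$ such that all others are longer than
$\ell+\varepsilon$.

The curves $c_1,\dots,c_s$ lie in an open set $V$ with $H_k(V;\Z)=0$. Indeed, they
miss the codimension two skeleton of a smooth triangulation in general position,
and the complement of this skeleton deformation retracts onto the dual graph.

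We may assume that $f$ is smooth and sends the base point of $S^k$ to $c_1(0)$.
Let $q:S^{k-1}\times S^1\to S^k$ be a smooth map of degree one which sends
$S^{k-1}\times\{0\}$ to the base point; it is obtained by collapsing the complement
of a small disc. The loops $\sigma_x=f(q(x,\cdot))$ are based at $c_1(0)$, and
their lengths are bounded by a constant $C$. For $p\ge1$ define
$\Gamma_p:S^{k-1}\times S^1\to M$ by concatenation:
\[
\Gamma_p(x,\cdot)=\sigma_x*c_1^p .
\]
These loops are homotopic to $c_1^p$ and have length $\le p\ell+C$. The map
$\Gamma_p$ factors as
\[
S^{k-1}\times S^1\longrightarrow S^k\vee S^1\xrightarrow{\ f\vee c_1^p\ }M,
\]
where the first map has degree one on $S^k$. Since $k\ge2$, we obtain
\begin{equation}\label{eq:class}
(\Gamma_p)_*[S^{k-1}\times S^1]=f_*[S^k]\ne0 .
\end{equation}

We claim that \emph{for every prime number $p\ge C/\varepsilon$ there is a prime
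closed geodesic of winding number $p$ and length $\le p\ell+C$.} Otherwise every
closed geodesic of winding number $p$ and length $\le p\ell+C$ is an iterate
$\gamma^m$ with $m\ge2$. From $m\,w(\gamma)=p$ we get $m=p$ and $w(\gamma)=1$.
The length of $\gamma$ is at most $\ell+C/p\le\ell+\varepsilon$, so $\gamma$ is
one of $c_1,\dots,c_s$. Thus all these closed geodesics have length $p\ell$ and
lie in $V$. By Lemma~\ref{lem:short}, $\Gamma_p$ is homotopic to a map into $V$.
This contradicts \eqref{eq:class}.

Prime closed geodesics with different positive winding numbers are geometrically
distinct and non-contractible. The claim and the prime number theorem give
$\liminf_{t\to\infty}N(t)\log(t)/t\ge1/\ell$.
\end{proof}

\section{Closed geodesics on $M_1\#M_2$ with $\pi_1(M_2)\ne0$}
\label{sec:nonsimply}

Since $n\ge3$, van Kampen's theorem gives $\pi_1(M_1\#M_2)\cong G_1*G_2$ with
$G_i=\pi_1(M_i)$. We also note that \eqref{eq:prime} descends from a finite
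covering, equipped with the lifted metric, to its base. Indeed, the projection
preserves length and non-contractibility, and the number of geometrically distinct
closed geodesics over a given one is at most the number of sheets.

We give the {\bf Proof of Theorem~\ref{thm:sum}} for $\pi_1(M_2)\ne0$.

\begin{proof}
(b) Choose $a,b_1,b_2$ as in Section~\ref{sec:words}, and represent $ab_1$ and
$ab_2$ by based loops of length $\le L$. The free homotopy class of each
$u\in W_r$ is non-trivial and contains a closed geodesic $c_u$ of length $\le rL$.
If $c_u=\gamma^j$ and $c_v=\gamma^i$ for some closed geodesic $\gamma$, then $u^i$
and $v^j$ are conjugate. By Lemma~\ref{lem:words}, each oriented prime closed
geodesic accounts for at most $r$ of the $2^r$ words. Hence
\[
N(rL)\ge\frac{2^r}{2r}\qquad\text{for all }r\ge1,
\]
and (b) follows because $N$ is non-decreasing.

\smallskip

(a) If one of $G_1,G_2$ has more than two elements, we apply (b), exchanging the
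summands if necessary. So let $G_1\cong G_2\cong\Z_2$. Let $\widehat M$ be the
double covering given by the homomorphism $G_1*G_2\to\Z_2$ which is non-trivial
on both factors. Each half of the connected sum has connected preimage, while the
$(n-1)$-sphere between the halves lifts to two spheres $S$ and $S'$. Thus
$\widehat M$ consists of two connected pieces glued along $S$ and $S'$, and some
loop crosses the two-sided sphere $S$ transversally exactly once. The intersection
number with $S$ is therefore an epimorphism $\pi_1(\widehat M)\to\Z$. The same loop
shows that $[S]\ne0$ in homology with coefficients in $\Z_2$, and hence also with
coefficients in $\Z$. Now apply Theorem~\ref{thm:sphere} to $\widehat M$ with
$k=n-1\ge2$.
\end{proof}

\section{Closed geodesics on $M_1\#M_2$ with $\pi_1(M_2)=0$}
\label{sec:simply}

We complete the {\bf Proof of Theorem~\ref{thm:sum}}. It remains to prove (a) for
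$\pi_1(M_2)=0$ and $b_1(M_1)\ge1$.

\begin{proof}
We have $\pi_1(M)\cong\pi_1(M_1)$, so $b_1(M)\ge1$. A compact simply-connected
manifold with the integral homology of $S^n$ is homeomorphic to $S^n$, by the
theorems of Smale, Freedman and Perelman~\cite{Sm,Fr,MT}. Hence the least
$k\ge1$ with $H_k(M_2;\Z)\ne0$ satisfies $2\le k<n$. By the Hurewicz theorem
there is a map $f:S^k\to M_2$ with $f_*[S^k]\ne0$. Since $k<n$, we can deform $f$
off the disc which is removed in forming the connected sum, and regard it as a
map into $M$. Its composition with the collapsing map $M\to M_2$ is not
null-homologous, so $f_*[S^k]\ne0$ in $H_k(M;\Z)$.
Now apply Theorem~\ref{thm:sphere}.
\end{proof}

\section{Closed geodesics in dimension three}
\label{sec:three}

We quote the following consequence of the geometrization theorem and of the work
of Luecke, Agol, Kahn--Markovic and Wise, cf.~\cite[Ch.~3 and Cor.~4.2.3]{AFW}.

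\begin{proposition}\label{pro:cover}
A compact, orientable, irreducible $3$-manifold with infinite fundamental group
has a finite covering which has $b_1\ge2$ or is a torus bundle over $S^1$.
\end{proposition}

With it we obtain the {\bf Proof of Theorem~\ref{thm:three}}.

\begin{proof}
We may pass to finite coverings, so let $M$ be orientable. If $M$ is a non-trivial
connected sum, then neither summand is simply-connected, and
Theorem~\ref{thm:sum}(a) applies. If $M=S^1\times S^2$, then
Theorem~\ref{thm:sphere} applies. Otherwise $M$ is irreducible, and we replace it
by the covering in Proposition~\ref{pro:cover}.

It suffices to find an epimorphism $w:\pi_1(M)\to\Z$, an element $h$ with
$w(h)=1$ and a finite set $F\subset\ker w$ with the following property: for each
prime number $p$ there is $g\in F$ such that $gh^p$ is not a $p$-th power. A
shortest closed geodesic in the class of $gh^p$ then has winding number $p$ and
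length $O(p)$, and it is prime. This implies \eqref{eq:prime} as before.

If $b_1(M)\ge2$, choose an epimorphism $(w',w):\pi_1(M)\to\Z^2$ and elements
$g,h$ with images $(1,0),(0,1)$. The image $(1,p)$ of $gh^p$ is not divisible by
$p$, so we can take $F=\{g\}$.

If $M$ is a torus bundle, then $\pi_1(M)=\Z^2\rtimes_A\langle h\rangle$ with
$A\in{\rm SL}_2(\Z)$, and we let $w$ be the exponent of $h$. After passing to the
covering with monodromy $A^{12}$, we may assume that the eigenvalues of $A$ are
real and positive. For $g\in\Z^2$, a $p$-th root of $gh^p$ has the form $xh$ with
$x\in\Z^2$, and
\[
(xh)^p=(Bx)\,h^p,\qquad B=1+A+\dots+A^{p-1}.
\]
Both eigenvalues of $B$ exceed $1$. So $\det B>1$, and $B\Z^2$ cannot contain both
standard basis vectors of $\Z^2$. We take these two vectors for $F$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFW} M.~Aschenbrenner, S.~Friedl \& H.~Wilton,
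$3$-Manifold Groups, EMS Ser. Lect. Math. 20, Europ. Math. Soc. 2015.
\bibitem{Ball} W.~Ballmann,
Geschlossene Geod\"atische auf Mannigfaltigkeiten mit unendlicher
Fundamentalgruppe, Topology 25 (1986) 55--69.
\bibitem{BH} V.~Bangert \& N.~Hingston,
Closed geodesics on manifolds with infinite abelian fundamental group,
J. Differential Geom. 19 (1984) 277--282.
\bibitem{BCS} D.~Bao, S.-S.~Chern \& Z.~Shen,
An Introduction to Riemann--Finsler Geometry, Graduate Texts Math. 200,
Springer 2000.
\bibitem{Bi} G.~D.~Birkhoff,
Dynamical systems with two degrees of freedom,
Trans. Amer. Math. Soc. 18 (1917) 199--300.
\bibitem{CM} G.~Contreras \& M.~Mazzucchelli,
Closed geodesics and the first Betti number, arXiv:2407.02995.
\bibitem{FP} R.~Fernandes \& J.~Pering,
On the growth rate of Reeb orbits on star-shaped hypersurfaces, arXiv:2605.12463.
\bibitem{Fr} M.~H.~Freedman,
The topology of four-dimensional manifolds,
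J. Differential Geom. 17 (1982) 357--453.
\bibitem{Gr} M.~Gromov,
Three remarks on geodesic dynamics and fundamental group,
Enseign. Math. 46 (2000) 391--402.
\bibitem{MT} J.~Morgan \& G.~Tian,
Ricci Flow and the Poincar\'e Conjecture, Clay Math. Monogr. 3,
Amer. Math. Soc. 2007.
\bibitem{RT} H.-B.~Rademacher \& I.~A.~Taimanov,
Closed geodesics on connected sums and $3$-manifolds,
J. Differential Geom. 120 (2022) 557--573; arXiv:1809.04588.
\bibitem{SZ} E.~Shelukhin \& J.~Zhang,
Remark on non-contractible closed geodesics and homotopy groups,
arXiv:2307.13877, revised version.
\bibitem{Sm} S.~Smale,
Generalized Poincar\'e's conjecture in dimensions greater than four,
Ann. of Math. 74 (1961) 391--406.
\bibitem{Ta} I.~A.~Taimanov,
Closed geodesics on non-simply-connected manifolds,
Siberian Math. J. 34 (1993) 1154--1160.
\end{thebibliography}

\end{document}
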